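\documentclass[a4paper, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
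\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Aisle}{Aisle}
\DeclareMathOperator{\aisle}{\mathsf{aisle}}
\DeclareMathOperator{\loc}{\mathsf{loc}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\susp}{\mathsf{susp}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\kp}{\kappa(\p)}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Nc}{\mathbf{Nc}(Q)}
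\newcommand{\FNc}{\mathrm{Filt}(\mathbf{Nc}(Q))}
\newcommand{\Sph}{\Spec^\heartsuit(R)}

\begin{document}
\title[Telescope conjecture for Dynkin quivers over ring spectra]{Telescope conjecture for t-structures:\\Dynkin quivers over commutative ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $Q$ be a Dynkin quiver and $R$ a commutative ring spectrum, with no noetherian or connectivity hypothesis. We prove that the telescope conjecture for t-structures holds for $RQ$ if and only if it holds for $R$. We also classify the compactly generated t-structures of $\cD(RQ)$. They correspond to compatible pairs of maps: one from the Balmer spectrum of $R$ to the noncrossing partitions of $Q$, and one from the prime spectrum of the heart of $\cD(R)$ to the filtrations of noncrossing partitions. As an application, the conjecture holds for Dynkin quivers over the cochain algebra of the classifying space of any finite group.
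\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
The telescope conjecture for a compactly generated triangulated category is the assertion that its smashing subcategories are generated by compact objects. Its version for t-structures \cite{BH, HN} asserts the same for the aisles of the homotopically smashing t-structures of \cite{SSV}. We call the latter the \emph{telescope conjecture}, and the former the \emph{stable} one.

For a commutative noetherian ring, the stable conjecture is a theorem of Neeman \cite{Nee} and the general one is due to Hrbek and Nakamura \cite{HN}. The compactly generated t-structures were classified in \cite{AJS}, and over all commutative rings in \cite{Hrb}. Already the stable conjecture fails for some commutative rings \cite{Kel}, and for the sphere spectrum \cite{BHLS}.

Now let $Q$ be a Dynkin quiver and $R$ a commutative noetherian ring. Antieau and Stevenson \cite{AS} proved the stable conjecture for $\cD(RQ)$, and described the smashing subcategories through the lattice $\Nc$ of noncrossing partitions. Sabatini \cite[Theorem A]{Sab} extended this to t-structures: the telescope conjecture holds in $\cD(RQ)$, and the compactly generated aisles correspond to the monotone maps from $\Spec(R)$ to the lattice $\FNc$ of filtrations of noncrossing partitions. Later work treats all finite quivers over artinian and perfect rings \cite{HS}, and t-structures compatible with the vertexwise tensor product \cite{Sab2}.

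In this paper we remove every hypothesis on $R$ from Sabatini's theorem, except commutativity. Thus $R$ is any commutative ring spectrum (an $\mathbb E_\infty$-ring): for instance a commutative ring, the sphere spectrum, or the cochain algebra of a space. Two spaces now share the role of $\Spec(R)$. One is the Balmer spectrum $\Spc(R)$ of the compact $R$-modules. The other, $\Sph$, consists of the prime ideals of the unit object in the heart of the t-structure generated by $R$; it is $\Spec(\pi_0R)$ if $R$ is connective. There is a comparison map $\iota:\Sph\to\Spc(R)$. Monotone maps are replaced by \emph{Thomason maps} (Definition \ref{ThMap}), and we write $\cX\mapsto\overline\cX$ for the map $\FNc\to\Nc$ which takes an aisle to its closure under shifts.

\begin{mainthm}[Theorem \ref{Main}]\label{ThmA}
Let $R$ be a commutative ring spectrum and $Q$ a Dynkin quiver.
\begin{enumerate}
\item There is an isomorphism of posets
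\[\Aisle_{\mathrm{cg}}(\cD(RQ))\longleftrightarrow\left\{\begin{array}{c}\text{Thomason maps }\rho:\Spc(R)\to\Nc\text{ and}\\ \sigma:\Sph\to\FNc\text{ with }\rho\circ\iota=\overline\sigma\end{array}\right\}\]
\item A homotopically smashing t-structure of $\cD(RQ)$ is compactly generated if and only if the t-structures that it induces on $\cD(R)$, one for each positive root of $Q$, are compactly generated.
\item The telescope conjecture holds in $\cD(RQ)$ if and only if it holds in $\cD(R)$.
\end{enumerate}
\end{mainthm}

\noindent For an ordinary ring $\iota$ is a homeomorphism, so $\rho$ is redundant, and for a noetherian ring the Thomason maps are the monotone ones. Together with \cite{HN}, this recovers \cite[Theorem A]{Sab}. In general neither of $\rho$ and $\sigma$ determines the other. By the counterexamples above, (3) cannot be replaced by an unconditional statement. We do not classify the homotopically smashing t-structures that fail to be compactly generated.

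The proofs in \cite{AS, Sab} pass to residue fields, where representations split into indecomposables, and come back by a noetherian local to global principle. Neither step is available here. In place of the splitting, we attach to every representation a set of ``indecomposable constituents'' by means of Auslander--Reiten triangles. In place of the local to global principle, we show that the relevant coaisles are built from their stable part and their bounded above objects. The method also gives the following, where $C^*(T;\bK)$ is the cochain algebra of a space $T$ over a field $\bK$.

\begin{mainthm}[Theorem \ref{Cochains}]\label{ThmB}
Let $T$ be a connected space, $R=C^*(T;\bK)$, and $Q$ a Dynkin quiver. The telescope conjecture holds in $\cD(RQ)$ if and only if the stable one holds in $\cD(R)$. In particular, it holds when $T=BG$ for a finite group $G$.
\end{mainthm}

\subsection*{Structure of the paper}
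\textbf{Section \ref{Prelim}} recalls t-structures and lifts the indecomposable representations of $Q$ to spectra. \textbf{Section \ref{Const}} introduces constituents and derives from them what we need about the stable case. \textbf{Section \ref{Heart}} develops commutative algebra in the heart of $\cD(R)$ and relates it to finite localizations. \textbf{Section \ref{MainRes}} proves Theorems \ref{ThmA} and \ref{ThmB} and gives examples.

\subsection*{Notation and conventions}
We work with stable $\infty$-categories \cite{Lur} and index homologically. We write $\Hom$ for maps in the homotopy category, and $\cX^\perp$, ${}^\perp\cX$ for $\Hom$-orthogonals. Throughout, $R$ is a commutative ring spectrum, $\cD=\cD(R)$ is its category of modules, $\otimes=\otimes_R$, and $\cD(RQ)=\Fun(Q,\cD)$. For $W\in\cD$, the right adjoint of $W\otimes-$, on $\cD$ or on $\cD(RQ)$, is $[W,-]$. The dual of a compact module $x$ is $x^\vee$. The localizing and thick subcategories generated by $\cX$ are $\loc\langle\cX\rangle$ and $\thick\langle\cX\rangle$, and $\susp\langle\cX\rangle$ is the closure of $\cX$ under positive shifts, extensions and summands.

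\section{Preliminaries}\label{Prelim}
\subsection{t-structures}
We write a t-structure as a pair $(\cU,\cV)$ of an aisle $\cU$ and its coaisle $\cV=\cU^\perp$. The closure $\aisle\langle\cX\rangle$ of a set $\cX$ under colimits and extensions is an aisle \cite[1.4.4.11]{Lur}. It is \emph{compactly generated} if $\cX$ can be chosen to consist of compact objects. For such $\cX$, each of its objects is a filtered colimit of objects of $\susp\langle\cX\rangle$ (cf.\ \cite{SP}).

A t-structure is \emph{homotopically smashing} if $\cV$ is closed under filtered colimits; compactly generated ones are. Its truncation functors then commute with filtered colimits, so $\cU$ is generated by a set, namely the truncations of the compact objects.

The \emph{standard} t-structure of $\cD$ has $\cD_{\geq0}=\aisle\langle R\rangle$ and $\cD_{\leq0}=\{W\mid\pi_jW=0\text{ for }j>0\}$. That of $\cD(RQ)$ is defined vertexwise, and boundedness always refers to these. We call the objects of $\cD_{\geq0}$ \emph{nonnegative}; like $R$, they may have negative homotopy groups. If $W$ is nonnegative, every aisle is closed under $W\otimes-$ and every coaisle under $[W,-]$.

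Likewise, every localizing subcategory is closed under $W\otimes-$ for all $W$. So if $\cS$ is smashing, the coreflection $\Gamma$ onto $\cS$ and the reflection onto $\cS^\perp$ commute with the action of $\cD$. A smashing subcategory of $\cD$ is therefore given by an \emph{idempotent triangle} $e\to R\to f$, where $f$ is a commutative algebra, $\cS=\ker(f\otimes-)$ and $\cS^\perp=\ker(e\otimes-)$. Finite intersections correspond to tensor products of the objects $e$ \cite{BF}.

A subset of $\Spc(R)$ is \emph{Thomason} if it is a union of supports of compact objects. By \cite{Bal, BF}, taking the union $\supp\cS$ of the supports of the compact objects of $\cS$ is a bijection from the compactly generated smashing subcategories of $\cD$ to the Thomason subsets. Both classes are closed under finite intersections, and the bijection preserves these.

\begin{lem}\label{Hull}
Let $(\cU,\cV)$ be homotopically smashing. Then $\cS=\loc\langle\cU\rangle$ is smashing, $\cS^\perp=\bigcap_n\cV[n]$, and every compact $Z\in\cS$ satisfies $Z[n]\in\cU$ for $n\gg0$.
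\end{lem}
\begin{proof}
The first two claims are immediate. The reflections $Z_n$ of $Z$ in $\cV[-n]$ form a sequence with colimit in $\cS^\perp$. By compactness some $Z\to Z_n$ is zero, so $Z\in\cU[-n]$.
\end{proof}

\subsection{Dynkin quivers}
Let $\Lambda$ be the set of indecomposable objects of $\cD^b(\bK Q)$ up to isomorphism. Each $M\in\Lambda$ is a module shifted by an integer $|M|$, its \emph{degree}, and there are finitely many in each degree. We use the following classical facts \cite{Hap}. The set $\Lambda$, its Auslander--Reiten quiver and the dimensions below do not depend on the field $\bK$.
\begin{itemize}
\item[(D1)] $\Hom_{\bK Q}(M[d],N)\neq0$ for at most one $d$. If $\Hom_{\bK Q}(M,N)\neq0$, then $|N|-|M|\in\{0,1\}$. Each $M$ has endomorphism ring $\bK$.
\item[(D2)] There are no cycles of nonzero non-isomorphisms in $\Lambda$. If the Auslander--Reiten quiver has a path from $L$ to $M$, then $\Hom_{\bK Q}(L[d],M)=0$ for $d<0$.
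\item[(D3)] With $N^-=\tau^{-1}N[-1]$, the space $\Hom_{\bK Q}(N^-,M)$ is dual to $\Hom_{\bK Q}(M,N)$.
\item[(D4)] Each $N\in\Lambda$ is taken to a simple projective module by a shift and a sequence of reflection functors, which can be chosen independently of $\bK$.
\end{itemize}
Orthogonals of subsets of $\Lambda$ are taken in $\Lambda$. The aisles of $\cD(\bK Q)$ correspond to the subsets $\cX\subseteq\Lambda$ with $\cX[1]\subseteq\cX={}^\perp(\cX^\perp)$. By \cite[Appendix A]{Sab} these form the lattice $\FNc$, and by \cite{IT} the shift-invariant ones form $\Nc$. We use these descriptions as definitions.

For each $M$, only finitely many $N$ have $\Hom_{\bK Q}(M,N)\neq0$. Hence the condition $\cX={}^\perp(\cX^\perp)$ passes to directed unions, and $\overline\cX=\bigcup_n\cX[n]$ lies in $\Nc$ for all $\cX\in\FNc$.

\begin{defn}\label{ThMap}
For a map $\sigma$ with values in $\FNc$ or $\Nc$, let $\{M\in\sigma\}$ be the set of points whose image contains $M$. The map is \emph{Thomason} if this is a Thomason subset for every $M\in\Lambda$.
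\end{defn}

\subsection{Spectral lifts}
The next lemma is the analogue over the sphere $\bS$ of the lattice lifts used in \cite{Sab}. It relies on the fact that reflection functors give equivalences $\Fun(Q,\mathcal C)\simeq\Fun(Q',\mathcal C)$ for every stable $\infty$-category $\mathcal C$, compatibly with exact functors \cite{GS, DJW}. See \cite{San} for a systematic Auslander--Reiten theory in this setting.

\begin{lem}\label{Lift}
For each $M\in\Lambda$ there is a compact object of $\Fun(Q,\Sp)$, unique up to isomorphism and again denoted $M$, whose base change to every field is $M$. The mapping spectrum $\hom(M,N)$ is the sum over $d$ of $\dim\Hom_{\bK Q}(M[d],N)$ copies of $\bS[d]$.
\end{lem}
\begin{proof}
The projective $P_i$ lifts to the object corepresenting evaluation at the vertex $i$, so (D4) gives existence. For any lifts, $\hom(M,N)$ is a finite spectrum. By (D1), its homology over every field lies in one fixed degree and has one fixed dimension. So its integral homology is free and lies in that degree, and it is a sum of spheres. For two lifts of $M$, a generator of the mapping spectrum is an isomorphism over every field. Its compact cone is therefore zero.
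\end{proof}

The functor $W\mapsto W\otimes_\bS M$ from $\cD$ to $\cD(RQ)$ is written $W\otimes M$, and its right adjoint is written $Y\mapsto Y(M)$. The object $Y(M)$ is exact in the compact object $M$, and $Y(P_i)=Y_i$. Hence $Y\mapsto Y(M)$ preserves colimits, compact objects and bounded above objects, it commutes with the action of $\cD$, and $(W\otimes N)(M)=W\otimes_\bS\hom(M,N)$.

\begin{lem}\label{AR}
For $N\in\Lambda$ there is a triangle $E\to N^-\to N\to E[1]$ in $\Fun(Q,\Sp)$, where $E$ is the sum of the immediate predecessors of $N^-$ in the Auslander--Reiten quiver, with the following properties.
\begin{enumerate}
\item The functor $Y\mapsto Y(N^-)$ is left adjoint to $W\mapsto W\otimes N$.
\item If $\phi_N(Y):Y(N)\to Y(N^-)$ is the induced map, then $\phi_N(Y)\otimes N$ factors through $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
By (D4) we may assume that $N=P_i$ for a sink $i$. The fibre of $P_i\to\bigoplus_{j\to i}P_j$ is a lift of $N^-$, which gives the triangle. Then $Y(N^-)=\cone(\bigoplus_{j\to i}Y_j\to Y_i)$, and $W\otimes N$ is the representation with $W$ at $i$ and zero elsewhere. This gives (1). The factorization in (2) is $Y_i\otimes N\to Y\to Y(N^-)\otimes N$.
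\end{proof}

\section{Constituents and Smashing subcategories}\label{Const}
\subsection{Constituents}
Over a field, the rank of $\pi_0\phi_N(Y)$ is the multiplicity of $N$ as a summand of $Y$. In general, for $Y\in\cD(RQ)$ and a homological functor $H$ from $\cD$ to an abelian category, we define the set of \emph{constituents}
\[\ind_H(Y)=\{N\in\Lambda\mid H(\phi_N(Y))\neq0\}.\]
These need not split off from $Y$, but they govern orthogonality as if they did. The proof adapts Auslander's finite length argument for algebras of finite type \cite{Aus}.

\begin{prop}\label{Key}
For $M,N\in\Lambda$ we have
\[H(Y(M))=0\iff M\in{}^\perp\ind_H(Y),\qquad H(Y(N^-))=0\iff N\in\ind_H(Y)^\perp.\]
\end{prop}
\begin{proof}
By (D3) it suffices to prove the first equivalence. Suppose that $N\in\ind_H(Y)$ and $m=\dim\Hom_{\bK Q}(M,N)>0$. Evaluating the factorization of Lemma \ref{AR} (2) at $M$ shows that $\phi_N(Y)^{\oplus m}$ factors through $Y(M)$. So $H(Y(M))\neq0$.

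Conversely, let $H(Y(M))\neq0$. A path from $L$ to $M$ in the Auslander--Reiten quiver defines a map $g:L\to M$, by composing components of the maps $E\to N^-$ of Lemma \ref{AR}. By (D2) and Lemma \ref{Lift}, $\hom(L,M)$ is a sum of copies of $\bS[d]$ with $d\geq0$. So $g\neq0$ implies $\Hom_{\bK Q}(L,M)\neq0$. There are finitely many such $L$ and no cycles, so the paths with $g\neq0$ have bounded length.

Choose a longest path for which $g^*:H(Y(M))\to H(Y(L))$ is nonzero; the trivial path qualifies. Write $L=N^-$. By maximality, $g^*$ composes to zero with the map to $H(Y(E))$. Its image thus lies in that of $H(\phi_N(Y))$, and $N\in\ind_H(Y)$. Finally $\Hom_{\bK Q}(M,N)\neq0$ by (D3).
\end{proof}

\begin{cor}\label{Vanish}
Let $\cN\subseteq\Lambda$ and $j\in\bZ$. Suppose that $Y(N^-)=0$ for all $N\in\cN$, and that $\pi_jY(L)=0$ for all $L\in{}^\perp\cN$ of degree $0$. Then $\pi_jY_i=0$ for every vertex $i$.
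\end{cor}
\begin{proof}
Otherwise there is $L\in\ind_{\pi_j}(Y)$ with $\Hom_{\bK Q}(P_i,L)\neq0$. Then $|L|=0$ and $\pi_jY(L)\neq0$. But $\cN\subseteq\ind_{\pi_j}(Y)^\perp$, so $L\in{}^\perp\cN$.
\end{proof}

\subsection{Smashing subcategories}
Let $\cS\subseteq\cD(RQ)$ be smashing. For $N,M\in\Lambda$ put
\[\cS_N=\loc\langle X(N^-)\mid X\in\cS\rangle,\qquad\cS^M=\bigcap_{\Hom_{\bK Q}(M,N)\neq0}\cS_N.\]
Since $\cS_N^\perp=\{W\mid W\otimes N\in\cS^\perp\}$, these are smashing subcategories of $\cD$. They depend only on the shift orbits of $N$ and $M$. Let $e_N\to R\to f_N$ be the idempotent triangle of $\cS_N$, and let $e^M=\bigotimes e_N$ be the idempotent of $\cS^M$.

\begin{prop}\label{Stable}
In this notation:
\begin{enumerate}
\item $\cS=\loc\langle W\otimes M\mid M\in\Lambda,\ W\in\cS^M\rangle$.
\item $\cS$ is compactly generated if and only if all the $\cS_N$ are.
\item The assignment
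\[\rho\longmapsto\cS(\rho)=\loc\langle x\otimes M\mid x\text{ compact},\ \supp x\subseteq\{M\in\rho\}\rangle\]
is an isomorphism of posets from the Thomason maps $\Spc(R)\to\Nc$ to the compactly generated smashing subcategories. Moreover $\supp\cS(\rho)_N=\{\cP\mid N\notin\rho(\cP)^\perp\}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\Gamma$ be the coreflection onto $\cS$, and let $G_N$ be the sum of the values of $\Gamma(R\otimes N)$ at the vertices. Then $G_N\otimes W=0$ if and only if $W\otimes N\in\cS^\perp$, that is, if and only if $e_N\otimes W=0$.

Let $Y\in\cS^\perp$. Applying $\Gamma$ to Lemma \ref{AR} (2) gives $G_N\otimes\phi_N(Y)=0$. Let $G$ be the tensor product of the $G_N$ with $\Hom_{\bK Q}(M,N)\neq0$. Then $\phi_N(G\otimes Y)=0$ for all these $N$. Proposition \ref{Key}, for all corepresentable $H$, gives $G\otimes Y(M)=0$. Replacing the factors $G_N$ by $e_N$ one at a time, we get $e^M\otimes Y(M)=0$. Hence $\Hom(W\otimes M,Y)=0$ for $W\in\cS^M$, and so $W\otimes M\in\cS$.

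It remains to show that an object $Y\in\cS$ with $e^M\otimes Y(M)=0$ for all $M$ is zero. The unit $R$ is a finite extension of the objects $g$ obtained by choosing one of $e_N$, $f_N$ for each shift orbit and tensoring the choices together. Given $g$, let $\cN$ be the set of $N$ for which $f_N$ is chosen. Then $g\otimes Y(N^-)=0$ for $N\in\cN$, and $g\otimes Y(M)=0$ for $M\in{}^\perp\cN$. So $g\otimes Y=0$ by Corollary \ref{Vanish}, and $Y=0$.

(2) If compact objects $X$ generate $\cS$, the compact objects $X(N^-)$ generate $\cS_N$. If the $\cS_N$ are compactly generated, so are the $\cS^M$, and so is $\cS$ by (1).

(3) The category $\cS(\rho)_N$ is generated by those $x$ with $\supp x\subseteq\{M\in\rho\}$ for some $M$ with $\hom(N^-,M)\neq0$. By (D3) this gives its support, from which $\rho$ is recovered. Given a compactly generated $\cS$, put $\rho(\cP)={}^\perp\{N\mid\cP\notin\supp\cS_N\}$. Then $\{M\in\rho\}=\supp\cS^M$, so $\rho$ is Thomason and $\cS=\cS(\rho)$ by (1). Both constructions preserve the order.
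\end{proof}

\section{The heart and Finite localizations}\label{Heart}
\subsection{Prime ideals}
Let $\cH$ be the heart of the standard t-structure of $\cD$, with homology functors $h_j:\cD\to\cH$. It is a Grothendieck category, with tensor product $h_0(-\otimes-)$ and unit $A=h_0R$. If $R$ is connective, it is the category of $\pi_0R$-modules. Since $\bigcap_n\cD_{\leq n}=0$, a bounded above object without homology is zero. In general the objects without homology form the localizing subcategory
\[\cD_\infty=\textstyle\bigcap_n\cD_{\geq n},\]
which can be nonzero.

An \emph{ideal} is a subobject $\fa\subseteq A$. Products $\fa L\subseteq L$, annihilators and prime ideals are defined as usual. Each $A/\fa$ is a commutative algebra in $\cH$, hence in $\cD$, and the objects of $\cH$ killed by $\fa$ are modules over it. If $0\neq L\in\cH$, then $\Hom(A,L)=\pi_0L\neq0$, as otherwise $L\in\cD_{<0}$. So \emph{every nonzero object of $\cH$ contains a nonzero $A/\fb$}.

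Call $L\in\cH$ \emph{finitely generated} if it is a quotient of $h_0b$ for a nonnegative compact $b$. Every object is the directed union of its finitely generated subobjects. A finitely generated subobject of a directed union lies in one of its terms. If $\fa$ and $L$ are finitely generated, so is $\fa L$.

Let $\Sph$ be the set of prime ideals, and $V(\fa)$ the set of those containing $\fa$. A subset is \emph{Thomason} if it is a union of sets $V(\fa)$ with $\fa$ finitely generated. For finitely generated ideals $\fa_i$ we have
\begin{equation}\label{Null}
V(\fb)\subseteq\textstyle\bigcup_iV(\fa_i)\ \Longrightarrow\ \fb\text{ contains a finite product }\fa_{i_1}\cdots\fa_{i_n}.
\end{equation}
Indeed, otherwise some ideal is maximal among those that contain $\fb$ and no such product, and it is prime.

If $a$ is nonnegative and a map $a\to R$ has image $\fa$ on $h_0$, then for every $W\in\cD$
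\begin{equation}\label{Image}
\fa\,h_jW\subseteq\operatorname{im}\bigl(h_j(a\otimes W)\to h_jW\bigr),
\end{equation}
as one sees from $a\otimes\tau_{\geq j}W$. If $a$ is moreover compact, we call $a\to R$ a \emph{cover} of $\fa$. Every finitely generated ideal has a cover, because $\fib(R\to A/\fa)$ is a filtered colimit of nonnegative compact objects.

Let $\p$ be prime. A section $s\in\pi_0(A/\p)$ is an endomorphism of $A/\p$ whose image kills its kernel, so it is zero or a monomorphism. Inverting the nonzero sections gives a commutative algebra $\kp\supseteq A/\p$ in $\cH$ such that $\pi_0\kp$ is a field. It may have negative homotopy groups, and its modules need not be free.

\begin{lem}\label{Field}
Let $\kappa=\kp$.
\begin{enumerate}
\item The compact $\kappa$-modules are the bounded ones whose homology objects are finite extensions of the simple $\kappa$-module $\kappa$.
\item In the heart of $\cD(\kappa)$, tensoring with a nonzero object is exact and faithful. For all $\kappa$-modules, $h_*(C\otimes_\kappa C')\cong h_*C\otimes_\kappa h_*C'$.
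\item Every $\kappa$-module in $\cD_{\leq0}$ is a filtered colimit of duals of nonnegative compact $\kappa$-modules.
\end{enumerate}
\end{lem}
\begin{proof}
A nonzero submodule of $\kappa$ has a nonzero section, which is a unit. So $\kappa$ is simple. The objects described in (1) thus form a thick subcategory, which contains $\kappa$ and consists of compact objects. This proves (1).

In particular truncation preserves compactness, and duality preserves finite extensions of $\kappa$. This gives (3). It also shows that each object of the heart is a filtered colimit of finite extensions of $\kappa$, so that tensoring with it is t-exact. If the object is nonzero it contains $\kappa$, whence faithfulness. Finally, both sides of the K\"unneth map are homological in $C$ and preserve coproducts, and they agree for $C=\kappa$.
\end{proof}

For compact $x\in\cD$ put
\[v_\p(x)=\inf\{j\mid h_j(\kp\otimes x)\neq0\}\in\bZ\cup\{\infty\}.\]
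For fixed $x$, the finite values lie in a bounded interval. If $v=v_\p(x)$ is finite, there is a map $\kp\otimes x\to\kp[v]$ that is surjective on $h_v$. By Lemma \ref{Field} we have $v_\p(x\otimes y)=v_\p(x)+v_\p(y)$, so we can define
\[\iota:\Sph\to\Spc(R),\qquad\iota(\p)=\{x\mid v_\p(x)=\infty\}.\]
If $a\to R$ is a cover of $\fa$, then $v_\p(\cone(a\to R))$ is zero on $V(\fa)$ and positive elsewhere.

For $L\in\cH$, let $\Supp L$ be the set of primes containing the annihilator of some finitely generated subobject of $L$. The objects with $\p\notin\Supp L$ form a Serre subcategory closed under coproducts. We write $H_\p$ for $h_0$ followed by the corresponding quotient functor. We have
\begin{equation}\label{Away}
\p\notin\Supp L\ \Longrightarrow\ \kp\otimes L\in\cD_\infty.
\end{equation}
Indeed, we may assume that some $\fa\nsubseteq\p$ kills $L$. The homology of $\kp\otimes L$ is then a module over $\kp/\fa\kp=0$.

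\subsection{Detection at primes}
The next lemma is a variant of the argument behind the tensor nilpotence theorem for commutative rings \cite{Nee, Tho}.

\begin{lem}\label{Detect}
Let $\cJ$ be one of the following classes:
\begin{enumerate}
\item[(a)] $\{W\in\cD_{\geq0}\mid W\otimes Z\in\cU\}$, where $(\cU,\cV)$ is a homotopically smashing t-structure of $\cD$ or $\cD(RQ)$ and $Z$ is compact;
\item[(b)] $\{W\in\cD_{\geq0}\mid f\otimes W\in\cD_\infty\}$, where $f$ is a commutative $R$-algebra.
\end{enumerate}
If $\kp\in\cJ$ for all $\p\in V(\fb)$, then $A/\fb\in\cJ$, and $A/\fa\in\cJ$ for some finitely generated $\fa\subseteq\fb$.
\end{lem}
\begin{proof}
The class $\cJ$ is closed under colimits and extensions. If it contains an algebra $B$, it contains every nonnegative $B$-module $W$, since $W$ is a retract of $B\otimes W$. We claim two more properties, for commutative algebras in $\cH$:
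\begin{enumerate}
\item[(i)] if a filtered colimit of algebras $B_i$ is in $\cJ$, then so is some $B_i$;
\item[(ii)] if $s\in\pi_0B$, and both $B[s^{-1}]$ and $\cone(s:B\to B)$ are in $\cJ$, then so is $B$.
\end{enumerate}
In case (b), $B\in\cJ$ if and only if the unit of the algebra $h_0(f\otimes B)$ is zero. This gives (i). In (ii), $s$ acts invertibly on $h_*(f\otimes B)$, which therefore equals $h_*(f\otimes B[s^{-1}])=0$.

In case (a), let $t:B\otimes Z\to Y_B$ be the reflection in $\cV$, so that $B\in\cJ$ if and only if $t=0$. Since $B\otimes\fib(t)\in\cU$, the composite of the multiplication $B\otimes B\otimes Z\to B\otimes Z$ with $t$ factors through $B\otimes t$. Consequently, for $r\in\pi_0B$, the map $t\circ(r\otimes Z):B\otimes Z\to Y_B$ vanishes as soon as its restriction to $Z$ does. Now $\Hom(Z,Y_B)$ commutes with filtered colimits in $B$. Taking $r=1$ gives (i). In (ii) we get $t\circ(s^n\otimes Z)=0$ for some $n$. As $\cone(s\otimes Z)\in\cU$, precomposition with $s\otimes Z$ is injective on maps into $\cV$. So $t=0$.

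Suppose that $A/\fb\notin\cJ$. By (i) and Zorn's lemma, there is an ideal $\p\supseteq\fb$ maximal with $B=A/\p\notin\cJ$. For $0\neq s\in\pi_0B$, the kernel and cokernel of $s$ are killed by an ideal larger than $\p$. So $\cone(s)\in\cJ$, and $B[s^{-1}]\notin\cJ$ by (ii).

If $\fc\fc'\subseteq\p$ with $\fc,\fc'\supsetneq\p$, choose a nonzero section $s$ of $\fc/\p$. Then $\fc'$ kills $B[s^{-1}]$, which therefore lies in $\cJ$. This is impossible, so $\p$ is prime. But $\kp$ is the filtered colimit of the $B[s^{-1}]$, so $\kp\notin\cJ$ by (i), a contradiction. The last claim follows from (i).
\end{proof}

\begin{lem}\label{Nak}
Let $x\in\cD$ be compact, $n\in\bZ$ and $\fb=\ann\bigoplus_{j\leq n}h_jx$. For some finitely generated ideal $\fa$,
\[\{\p\mid v_\p(x)\leq n\}=\textstyle\bigcup_{j\leq n}\Supp h_jx=V(\fb)=V(\fa).\]
\end{lem}
\begin{proof}
The first set lies in the second by \eqref{Away}, and the second clearly lies in the third. Let $v_\p(x)>n$; we show that $\fb\nsubseteq\p$. As $x$ is bounded below, we may assume by induction that a finitely generated $\fc\nsubseteq\p$ kills $h_jx$ for all $j<n$.

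Let $c\to R$ be a cover of $\fc$. A map from an object $X$ to an $A/\fc$-module factors through $A/\fc\otimes X$, so it vanishes on $c\otimes X$. Hence $c^{\otimes r}\otimes x\to x\to\tau_{<n}x$ is zero for some $r$. The first map then factors through $\tau_{\geq n}x$, and so through a compact $b\in\cD_{\geq n}$. The image $L$ of $h_nb\to h_nx$ is finitely generated and contains $\fc^rh_nx$, by \eqref{Image}. By \eqref{Away},
\[h_0(\kp\otimes L)=h_0(\kp\otimes h_nx)=h_n(\kp\otimes x)=0.\]

It suffices to deduce that $\ann L\nsubseteq\p$. Otherwise Zorn's lemma gives a quotient $L'$ of $L$ with $\ann L'\subseteq\p$, such that no proper quotient of $L'$ has this property. Choose $0\neq A/\q\subseteq L'$. Some ideal $\fc'\nsubseteq\p$ kills $L'/(A/\q)$, so $\q\fc'\subseteq\ann L'$ and $\q\subseteq\p$. The quotient $L'/(\p/\q)$ contains $A/\p$, so it is not proper, and $\q=\p$. By \eqref{Away}, $h_0(\kp\otimes L')=\kp\neq0$. This contradicts right exactness, and the first three sets agree.

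Finally let $\cU=\aisle\langle x,R[n+1]\rangle$. If $v=v_\p(x)\leq n$, there is a map $\kp\otimes x[n-v]\to\kp[n]$ with cone in $\cD_{>n}$, so $\kp[n]\in\cU$. Lemma \ref{Detect} gives a finitely generated $\fa\subseteq\fb$ with $(A/\fa)[n]\in\cU$. For $\p\notin V(\fb)$ we have $\kp\otimes\cU\subseteq\cD_{>n}$. So $h_0(\kp\otimes A/\fa)=0$ and $\p\notin V(\fa)$.
\end{proof}

\subsection{Finite localizations}
Fix a compact $x\in\cD$, and let $e\to R\to f$ be the idempotent triangle of $\loc\langle x\rangle$. By Lemma \ref{Nak}, $\{\p\mid v_\p(x)<\infty\}=V(\fa)$ with $\fa$ finitely generated. Call an object of $\cH$ \emph{torsion} if a power of $\fa$ kills it. If $c$ is compact and $v_\p(c)>j$ outside $V(\fa)$, then $h_jc$ is torsion, by Lemma \ref{Nak} and \eqref{Null}. In particular this holds for all $c\in\thick\langle x\rangle$ and all $j$.

\begin{prop}\label{Uniform}
There is $y\in\thick\langle x\rangle$ such that the class
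\[\cG=\{W\in\cD_{\geq0}\mid f\otimes W\in\cD_\infty\text{ and }e\otimes W\in\aisle\langle y\rangle\}\]
contains all torsion objects, and contains $\tau_{\geq0}c$ for every $c\in\thick\langle x\rangle$.
\end{prop}
\begin{proof}
Let $B=A/\fa$. For $\p\in V(\fa)$ we have $\kp\otimes x\neq0$ and $f\otimes x=0$, so $f\otimes\kp\in\cD_\infty$ by Lemma \ref{Field} (2). By Lemma \ref{Detect}, $f\otimes B\in\cD_\infty$. Thus $e\otimes B$ is nonnegative and $\tau_{\leq0}(e\otimes B)=B$.

Write $e\otimes B$ as a filtered colimit of objects of $\thick\langle x\rangle$. As $R$ is compact, we find one of them, $y\to B$, such that the unit $R\to B$ lifts to $\tau_{\leq0}y$. We may add $x$ to $y$ as a summand. Let $y'$ be the pullback of $R\to\tau_{\leq0}y\leftarrow y$. Then $y'$ is nonnegative, $y'\to R$ is surjective on $h_0$, and $y'\to R\to B$ factors through $y$.

We show that every map $e\otimes B\to Y$ with $Y\in\aisle\langle y\rangle^\perp$ is zero. It factors through $[B,Y]$, so we may assume that $Y$ is a $B$-module. The composite $y'\otimes\tau_{\geq0}Y\to\tau_{\geq0}Y\to Y$ then factors through $y\otimes\tau_{\geq0}Y\in\aisle\langle y\rangle$, and is zero. Its first map is surjective on homology by \eqref{Image}, so $\tau_{\geq0}Y\in\cD_\infty$. Now $[x,\tau_{\geq0}Y]$ lies in $\cD_\infty$, and it is bounded above because $[x,Y]$ and $[x,\tau_{<0}Y]$ are. So it is zero. Hence $e\otimes B$ has no nonzero map to $\tau_{\geq0}Y$, and being nonnegative it has none to $\tau_{<0}Y$.

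Thus $B\in\cG$. The class $\cG$ is closed under colimits and extensions, so it contains the nonnegative $B$-modules and then all torsion objects.

Let $c\in\thick\langle x\rangle$ and $W=\tau_{\geq0}c$. The object $\tau_{<0}c$ is a finite extension of shifts of torsion objects, and some shift of $c$ lies in $\aisle\langle y\rangle$. So $f\otimes W\in\cD_\infty$, and $e\otimes W[n]\in\aisle\langle y\rangle$ for some $n\geq0$. To remove the shift, put $C=\tau_{\geq0}(c\otimes c^\vee)$. The action of $c\otimes c^\vee$ on $c$ makes $W$ a retract of $C\otimes W$. The object $e\otimes C\otimes W$ is an extension of
\[(e\otimes\tau_{<n}C)\otimes W\quad\text{by}\quad\tau_{\geq n}C\otimes(e\otimes W).\]
The first lies in $\aisle\langle y\rangle$ because $C$ has torsion homology, and the second by the choice of $n$.
\end{proof}

The next proof is an approximate form of the familiar construction of $P\oplus P[1]$ as the cone of $1-\varepsilon$, for an idempotent $\varepsilon$ with image $P$.

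\begin{prop}\label{Koszul}
There is $K\in\thick\langle x\rangle$ with $v_\p(K)=0$ for all $\p$ such that $v_\p(x)<\infty$.
\end{prop}
\begin{proof}
Take $y$ from Proposition \ref{Uniform} and $n\geq0$ with $y[n]$ nonnegative. Let $a\to R$ be a cover of $\fa$, and $P=\cone(a\to R)^{\otimes(n+1)}$. Then $v_\p(P)$ is zero on $V(\fa)$ and greater than $n$ elsewhere. So $\tau_{\leq n}P$ has torsion homology and lies in $\cG$. It follows that $\tau_{\leq n}P=\tau_{\leq n}(e\otimes\tau_{\leq n}P)$ is a filtered colimit of objects $\tau_{\leq n}c$ with $c\in\thick\langle x\rangle$. As $P$ is compact, $\tau_{\leq n}P$ is a retract of one of them. Let $\varepsilon$ be the corresponding idempotent of $\tau_{\leq n}c$.

The composite of $c\to\tau_{\leq n}c$ with $\varepsilon$ lifts to $e\otimes\tau_{\leq n}c=\cone(e\otimes\tau_{>n}c\to c)$. By Proposition \ref{Uniform}, $e\otimes\tau_{>n}c$ is a filtered colimit of objects $b\in\susp\langle y[n+1]\rangle\subseteq\cD_{\geq1}$. So for one such $b$ the composite lifts to a map $\theta:c\to c'=\cone(b\to c)$. Let $u:c\to c'$ be the canonical map, and put $K=\cone(u-\theta)\in\thick\langle x\rangle$.

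For $j\leq0$, the maps $c\to c'\to\tau_{\leq n}c$ induce isomorphisms on $h_j(\kp\otimes-)$. Under these, $u-\theta$ acts as $1-\varepsilon$, and $\varepsilon$ has image $h_j(\kp\otimes P)$. This image is zero for $j<0$. So $h_j(\kp\otimes K)\cong h_j(\kp\otimes P)$ for all $j\leq0$.
\end{proof}

\section{Main results}\label{MainRes}
\subsection{Tame t-structures}
A homotopically smashing t-structure $(\cU,\cV)$ of $\cD(RQ)$ \emph{induces}, for each $N\in\Lambda$, the homotopically smashing t-structure of $\cD$ given by
\[\cU_N=\aisle\langle X(N^-)\mid X\in\cU\rangle,\qquad\cV_N=\{W\mid W\otimes N\in\cV\}.\]
Up to shift there is one for each positive root. If $\cS=\loc\langle\cU\rangle$, then $\cS_N=\loc\langle\cU_N\rangle$.

\begin{defn}
A homotopically smashing t-structure $(\cU,\cV)$ of $\cD$ is \emph{tame} if $\loc\langle\cU\rangle$ is compactly generated, and the sets $\{\p\mid\kp\notin\cV\}$ and $\{\p\mid H_\p(\cU)\neq0\}$ are equal and Thomason. One of $\cD(RQ)$ is \emph{tame} if all the t-structures it induces are tame.
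\end{defn}

If $\cU=\aisle\langle\cX\rangle\subseteq\cD$, then $H_\p(\cU)=0$ if and only if $H_\p$ vanishes on the nonnegative shifts of $\cX$. If $\cX$ consists of compact objects, then $\kp\in\cV$ if and only if $v_\p(x)>0$ for all $x\in\cX$. So compactly generated t-structures of $\cD$ are tame, by Lemma \ref{Nak}.

Let $(\cU,\cV)$ be a tame t-structure of $\cD(RQ)$. By Proposition \ref{Stable}, $\loc\langle\cU\rangle=\cS(\rho_\cU)$ for a unique Thomason map $\rho_\cU$. We also put
\[\sigma_\cU(\p)={}^\perp\{N\in\Lambda\mid\kp\otimes N\in\cV\}.\]
A \emph{compatible pair} $(\rho,\sigma)$ consists of Thomason maps $\rho:\Spc(R)\to\Nc$ and $\sigma:\Sph\to\FNc$ with $\rho(\iota\p)=\overline{\sigma(\p)}$ for all $\p$. Such pairs are ordered pointwise.

\begin{lem}\label{Pair}
If $(\cU,\cV)$ is tame, then $(\rho_\cU,\sigma_\cU)$ is a compatible pair. Moreover $\sigma_\cU(\p)^\perp=\{N\mid\kp\otimes N\in\cV\}$, and $\ind_{H_\p}(X)\subseteq\sigma_\cU(\p)$ for all $X\in\cU$.
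\end{lem}
\begin{proof}
By tameness, $\kp\otimes N\in\cV$ if and only if $H_\p(X(N^-))=0$ for all $X\in\cU$. By Proposition \ref{Key}, this means that $N\in\ind_{H_\p}(X)^\perp$ for all $X\in\cU$. The last two claims follow.

The set $\{M\in\sigma_\cU\}$ is the intersection of the finitely many Thomason sets $\{\p\mid\kp\notin\cV_N\}$ with $\Hom_{\bK Q}(M,N)\neq0$, so it is Thomason. Let $\cS=\loc\langle\cU\rangle$. By Proposition \ref{Stable} (3), $N\in\rho_\cU(\iota\p)^\perp$ if and only if $\kp\in\cS_N^\perp$. This says that $\kp\otimes N[n]\in\cV$ for all $n$, that is, $N\in\overline{\sigma_\cU(\p)}{}^\perp$. Hence the pair is compatible.
\end{proof}

The next two propositions show that this pair determines the t-structure. Step 1 below uses an injective object of a heart in the way that \cite{BKS} uses those of homological residue fields.

\begin{prop}\label{Bounded}
If $(\cU,\cV)$ is tame, then $\cV\cap\cD(RQ)_{\leq t}$ depends only on $\sigma_\cU$ and $t$.
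\end{prop}
\begin{proof}
The intersection is a homotopically smashing coaisle, and it induces the coaisles $\cV_N\cap\cD_{\leq t-|N|}$. The corresponding aisles generate $\cD$ as a localizing subcategory. The two sets in the definition of tameness are unchanged if $|N|\leq t$, and become $\Sph$ otherwise. So the new t-structure is tame, and by Lemma \ref{Pair} its map $\sigma$ is determined by $\sigma_\cU$ and $t$. We may therefore assume that $\cV\subseteq\cD(RQ)_{\leq t}$. Writing $\sigma=\sigma_\cU$, we prove that $\cU$ equals
\[\cU'=\aisle\bigl\langle\cD(RQ)_{>t},\ A/\fb\otimes M\bigm| M\in\Lambda,\ V(\fb)\subseteq\{M\in\sigma\}\bigr\rangle.\]

\emph{Step 1. If $\kappa=\kp$ and $Y\in\cD(\kappa Q)$ lies in $\cV$, then $\ind_{h_0}(Y)\subseteq\sigma(\p)^\perp$.}
Let $h_0\phi_N(Y)\neq0$. Choose a nonnegative compact $\kappa$-module $w$ and a map $w\to Y(N)$ whose composite with $\phi_N(Y)$ is nonzero on $h_0$. The adjoint map $\kappa\to w^\vee\otimes_\kappa Y(N^-)$ cannot factor through $\cD(\kappa)_{\geq1}$. So it is nonzero on $h_0$, and hence injective on $h_0$.

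Let $J\in\cD(\kappa)_{\leq0}$ represent $\Hom(h_0(-),E)$, where $E$ is an injective cogenerator of the heart of $\cD(\kappa)$. Put $Y'=J\otimes_\kappa w^\vee\otimes_\kappa Y$, which lies in $\cV$ by Lemma \ref{Field} (3). The resulting composite $J\to Y'(N)\to Y'(N^-)$ is injective on $h_0$ by Lemma \ref{Field} (2). By the definition of $J$ it is a split monomorphism. So $J\otimes N$ is a retract of $Y'$ by Lemma \ref{AR} (2), and $J\in\cV_N$.

This says that $h_0(\kappa\otimes W)=0$ for all $W\in\cU_N$. Hence $\kappa\otimes\cU_N\subseteq\cD_{>0}$ and $\kappa\in\cV_N$. By Lemma \ref{Pair}, $N\in\sigma(\p)^\perp$.

\emph{Step 2. $\cU'\subseteq\cU$.}
Let $M\in\sigma(\p)$ and $Y\in\cV$. Apply Step 1 to $[\kp,Y]$, and Proposition \ref{Key} to the nonnegative shifts of $M$. We find that $[\kp,Y](M)$ has no homology in degrees $\geq0$. It is bounded above, so it lies in $\cD_{<0}$, and $\Hom(\kp\otimes M,Y)=0$. Thus $\kp\otimes M\in\cU$. Now apply Lemma \ref{Detect} with $Z=R\otimes M$.

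\emph{Step 3. $\cU\subseteq\cU'$.}
Otherwise truncation gives a nonzero $X\in\cU\cap\cU'^\perp$. It is bounded above, so the set of $M\in\Lambda$ with $h_0X(M)\neq0$ is nonempty and its degrees are bounded above. By (D1) and (D2), we can choose $M$ in this set of maximal degree, and with no nonzero map to any other member. Then $X(M)\in\cD_{\leq0}$.

Choose $0\neq A/\fb\subseteq h_0X(M)$, and let $\p\in V(\fb)$. Then $H_\p(X(M))\neq0$, so Proposition \ref{Key} gives $N\in\ind_{H_\p}(X)$ with $\Hom_{\bK Q}(M,N)\neq0$. As $h_0X(N)\neq0$, we have $N=M$. So $M\in\sigma(\p)$ by Lemma \ref{Pair}. This shows that $A/\fb\otimes M\in\cU'$. But $A/\fb\to h_0X(M)\to X(M)$ is nonzero, contradicting $X\in\cU'^\perp$.
\end{proof}

\begin{prop}\label{Generate}
Let $(\cU,\cV)$ be a homotopically smashing t-structure of $\cD(RQ)$ such that $\cS=\loc\langle\cU\rangle$ is compactly generated. Then $\cV$ is the closure, under extensions and filtered colimits, of $\cS^\perp$ and the bounded above objects of $\cV$.
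\end{prop}
\begin{proof}
Let $\cV'\subseteq\cV$ be this closure. For a shift-invariant $\cN\subseteq\Lambda$ and a compact $z\in\cD$, let $\cV(\cN,z)$ consist of the $Y\in\cV$ such that
\begin{itemize}
\item $e_N\otimes Y=0$ for all $N\in\cN$;
\item $\Hom(X,Y)=0$ for all compact $X$ with $z\otimes X\in\cU$.
\end{itemize}
This class is closed under filtered colimits, and under $[W,-]$ for nonnegative $W$. Since $\cV=\cV(\emptyset,R)$, it suffices to prove $\cV(\cN,R)\subseteq\cV'$ by descending induction on $\cN$.

Let $N_1,\dots,N_r$ represent the shift orbits outside $\cN$. By a second descending induction, on $i=r,\dots,0$, we prove that
\[\cV(\cN,z)\subseteq\cV'\quad\text{whenever }z=x_1\otimes\dots\otimes x_i\text{ with }x_j\in\cS_{N_j}\text{ compact}.\]
Let $Y\in\cV(\cN,z)$.

\emph{The case $i=r$.} Let $\cW={}^\perp\cN$ and $M\in\cW$. Then $z\in\cS^M$, so $z\otimes M\in\cS$, and $z\otimes M[n]\in\cU$ for $n\gg0$ by Lemma \ref{Hull}. Hence $Y(M)$ is bounded above.

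Let $Y'\to Y\to Y''$ be the triangle given by the smashing subcategory $\loc\langle R\otimes\cW\rangle$. For $M\in\cW$ we have $Y''(M)=0$. For $M\notin\cW$, some $e_N$ with $N\in\cN$ is a tensor factor of $e^M$, and it kills $Y''$ because it kills $Y$. So $Y''\in\cS^\perp$ by Proposition \ref{Stable} (1), and therefore $Y'\in\cV$. Moreover $Y'(N^-)=0$ for $N\in\cN$, and $Y'(M)=Y(M)$ for $M\in\cW$. By Corollary \ref{Vanish}, $Y'$ is bounded above. Thus $Y\in\cV'$.

\emph{The case $i<r$.} Put $N=N_{i+1}$. For a compact $x\in\cS_N$, take $e$, $f$, $y$ and $\cG$ as in Proposition \ref{Uniform}. Let $C_x$ be the fibre of the map from $\tau_{\geq0}(x\otimes x^\vee)$ to the cokernel of $A\to h_0(x\otimes x^\vee)$. It is an extension of a torsion object by $\tau_{\geq1}(x\otimes x^\vee)$, so $C_x\in\cG$. The coevaluation lifts to a map $R\to C_x$ that is surjective on $h_0$. Its fibre $I_x$ is nonnegative, and $I_x\otimes x\to x$ is zero.

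We claim that $[C_x,Z]\in\cV'$ for every $Z\in\cV(\cN,z)$. Consider the triangle
\[[f\otimes C_x,Z]\to[C_x,Z]\to[e\otimes C_x,Z].\]
As $f\otimes C_x\in\cD_\infty$, the first term lies in $\bigcap_n\cV[n]=\cS^\perp$. As $e\otimes C_x$ is nonnegative and lies in $\aisle\langle y\rangle$, the last term lies in $\cV(\cN,z\otimes y)$. This is contained in $\cV'$ by the induction on $i$, which proves the claim.

Choose a limit ordinal $\lambda$ and a family $(x_\beta)_{\beta<\lambda}$ in which every compact object of $\cS_N$ occurs cofinally often, up to isomorphism. Define a chain in $\cV(\cN,z)$ by $Y_0=Y$ and $Y_{\beta+1}=[I_{x_\beta},Y_\beta]$, taking colimits at limit ordinals. The map $Y_\beta\to Y_{\beta+1}$ becomes zero under $[x_\beta,-]$. So $[x,Y_\lambda]=0$ for all compact $x\in\cS_N$. These generate $\cS_N$, so $e_N\otimes Y_\lambda=0$, and $Y_\lambda\in\cV'$ by the induction on $\cN$. The fibre of $Y\to Y_\lambda$ is a transfinite extension of the objects $[C_{x_\beta},Y_\beta]$, which lie in $\cV'$ by the claim. Hence $Y\in\cV'$.
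\end{proof}

\subsection{Telescope conjecture and Classification}
For a compatible pair $(\rho,\sigma)$, let $\cU(\rho,\sigma)$ be the aisle generated by the objects $z\otimes M$, with $z\in\cD$ compact and $M\in\Lambda$, such that
\begin{equation}\label{Gens}
\supp z\subseteq\{M\in\rho\},\qquad M[v_\p(z)]\in\sigma(\p)\text{ whenever }v_\p(z)<\infty.
\end{equation}
If an aisle $\cU$ is generated by compact objects $X$, then $\cU_N$ is generated by the compact objects $X(N^-)$. So compactly generated t-structures of $\cD(RQ)$ are tame.

\begin{prop}\label{Exist}
The aisle $\cU=\cU(\rho,\sigma)$ satisfies $\rho_\cU=\rho$ and $\sigma_\cU=\sigma$.
\end{prop}
\begin{proof}
Let $x$ be compact with $\supp x\subseteq\{M\in\rho\}$. By compatibility, $\{\p\mid v_\p(x)<\infty\}$ is covered by the increasing sequence of Thomason sets $\{M[n]\in\sigma\}$. By Lemma \ref{Nak} and \eqref{Null}, there is $n\geq0$ such that
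\begin{equation}\label{Bound}
M[n]\in\sigma(\p)\quad\text{whenever }v_\p(x)<\infty.
\end{equation}
So a large shift of $x$ satisfies \eqref{Gens}. Hence $\loc\langle\cU\rangle=\cS(\rho)$, that is, $\rho_\cU=\rho$.

For a generator $z\otimes M$ and $j\geq0$ we have
\[\Hom(z\otimes M[j],\kp\otimes N)=\Hom_{\kp}\bigl(\kp\otimes z[j],\ \kp\otimes_\bS\hom(M,N)\bigr).\]
If $N\in\sigma(\p)^\perp$, the spheres in $\hom(M,N)$ have dimension less than $v_\p(z)$, and this group is zero. So $\kp\otimes N\in\cU^\perp$.

If $N\notin\sigma(\p)^\perp$, choose $M\in\sigma(\p)$ with $\Hom_{\bK Q}(M,N)\neq0$. As $M\in\rho(\iota\p)$, there is a compact $x$ with $\iota\p\in\supp x\subseteq\{M\in\rho\}$. Take $K$ from Proposition \ref{Koszul} and $n$ from \eqref{Bound}. Choose a finitely generated $\fa$ with $\p\in V(\fa)\subseteq\{M\in\sigma\}$, and a cover $a\to R$ of it. Put
\[z=K\otimes\cone(a\to R)^{\otimes n}\in\thick\langle x\rangle.\]
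If $v_\q(x)<\infty$, then $v_\q(z)=0$ for $\q\in V(\fa)$ and $v_\q(z)\geq n$ otherwise. So $z\otimes M$ satisfies \eqref{Gens}. Since $v_\p(z)=0$, the group above is nonzero for $j=0$, and $\kp\otimes N\notin\cU^\perp$. Hence $\sigma_\cU=\sigma$.
\end{proof}

\begin{thm}\label{Main}
Let $R$ be a commutative ring spectrum and $Q$ a Dynkin quiver.
\begin{enumerate}
\item The maps $\cU\mapsto(\rho_\cU,\sigma_\cU)$ and $(\rho,\sigma)\mapsto\cU(\rho,\sigma)$ are inverse isomorphisms between the posets of compactly generated aisles of $\cD(RQ)$ and of compatible pairs.
\item For a homotopically smashing t-structure $(\cU,\cV)$ of $\cD(RQ)$, the following are equivalent: \textup{(a)} it is compactly generated; \textup{(b)} every $(\cU_N,\cV_N)$ is compactly generated; \textup{(c)} it is tame.
\item The telescope conjecture holds in $\cD(RQ)$ if and only if it holds in $\cD(R)$.
\end{enumerate}
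\end{thm}
\begin{proof}
We have seen that (a) implies (b) and that (b) implies (c). Let $(\cU,\cV)$ be tame. By Lemma \ref{Pair} and Proposition \ref{Exist}, the tame aisles $\cU$ and $\cU(\rho_\cU,\sigma_\cU)$ have the same pair. So they generate the same smashing subcategory, and their coaisles have the same bounded above objects by Proposition \ref{Bounded}. By Proposition \ref{Generate} they are equal. This proves (2). With Proposition \ref{Exist} it also proves (1), since both maps preserve the order.

If the conjecture holds in $\cD$, it holds in $\cD(RQ)$ by (2). Conversely, a homotopically smashing t-structure of $\cD$ defines one of $\cD(RQ)$ vertexwise. The latter induces the former at every $N$ of degree $0$, so (2) applies again.
\end{proof}

\subsection{Cochain algebras and Examples}
\begin{thm}\label{Cochains}
Let $T$ be a connected space, $R=C^*(T;\bK)$, and $Q$ a Dynkin quiver. A homotopically smashing t-structure $(\cU,\cV)$ of $\cD(RQ)$ is compactly generated if and only if $\loc\langle\cU\rangle$ is. The telescope conjecture holds in $\cD(RQ)$ if and only if the stable one holds in $\cD(R)$. This is the case when $T=BG$ for a finite group $G$.
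\end{thm}
\begin{proof}
Here $R\in\cH$ and $\pi_0R=\bK$. So $\Sph$ has the single point $\p=0$, with $\kp=R$ and $H_\p=h_0$. By Lemma \ref{Field}, a homotopically smashing coaisle of $\cD$ contains $R$ if and only if it contains $\cD_{\leq0}$, that is, if and only if $h_0$ vanishes on its aisle. Hence $(\cU,\cV)$ is tame if and only if the smashing subcategories $\loc\langle\cU_N\rangle$ are compactly generated. The first two claims follow from Proposition \ref{Stable} (2) and Theorem \ref{Main}.

For $T=BG$, the category $\cD$ is stratified by the noetherian ring $H^*(G;\bK)$ \cite{BIK2}, and so it satisfies the stable telescope conjecture \cite[\S6]{BIK1}.
\end{proof}

\begin{exmp}
For $R=C^*(T;\bK)$ as above, $\iota$ picks out the zero ideal, which is the unique closed point of $\Spc(R)$. A compactly generated aisle of $\cD(RQ)$ is thus a Thomason map $\rho:\Spc(R)\to\Nc$ together with a single $\cX\in\FNc$ such that $\overline\cX=\rho(0)$.
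\end{exmp}

\begin{exmp}
Let $R$ be the $p$-local sphere. By \cite{HoS}, the points of $\Spc(R)$ are the heights $0,1,\dots,\infty$, and the nonempty Thomason subsets are the intervals $[n,\infty]$ with $n$ finite. The map $\iota$ sends the generic and closed points of $\Spec(\bZ_{(p)})$ to $0$ and $\infty$. So a compactly generated t-structure on $Q$-shaped diagrams of $p$-local spectra is a chain $\cW_0\subseteq\cW_1\subseteq\cdots$ in $\Nc$, together with $\cX\subseteq\cX'$ in $\FNc$ such that $\overline\cX=\cW_0$ and $\overline{\cX'}=\bigcup_n\cW_n$.
\end{exmp}

\begin{rem}
By Theorem \ref{Main}, every compactly generated aisle is generated by objects $z\otimes M$ with $z\in\cD(R)$ and $M\in\Fun(Q,\Sp)$ compact. This fails if either remaining hypothesis is dropped.

Let $Q$ be the Kronecker quiver and $R=\mathbb C$. A simple regular module with transcendental parameter generates a thick subcategory with no nonzero object defined over $\mathbb Q$, hence with no nonzero $z\otimes M$.

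Let $Q=A_2$ and let $R$ be the noncommutative algebra $\bK A_2$. Then $RQ$ is derived equivalent to $\bK D_4$. It has twelve indecomposables up to shift, each generating its own minimal thick subcategory, and only nine of them have the form $z\otimes M$.
\end{rem}

\end{document}
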